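\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\newtheorem*{Theorem}{Theorem}

\begin{document}

\title{Toda equations for differentials\\ with prescribed residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integer $k$, we study $k$-differentials with zeros and poles
of arbitrary orders and with arbitrarily prescribed residues at
logarithmic points. We show that the orbifold Euler characteristics of
their moduli spaces, in all genera, form a $\tau$-function of the Toda
lattice hierarchy. The case $k=0$ is the Toda hierarchy for double and
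weighted Hurwitz numbers.
\end{abstract}

\section{Introduction}

\subsection{}

In \cite{O}, A.~Okounkov proved that the double Hurwitz numbers are
governed by the Toda lattice hierarchy \cite{UT}. These numbers count
meromorphic functions on Riemann surfaces with given orders of zeros and
poles and given critical values. A function is a section of the zeroth
power of the canonical bundle $\omega$. Here we show that the Toda
equations hold for sections of every power $\omega^k$, $k\in\Z$.

For $k\ne0$, a $k$-differential has no value at a general point. However,
if it has the local form $(\rho+O(z))\,(dz/z)^k$ with $\rho\ne0$, then
$\rho$ does not depend on the coordinate $z$. We call such a point
\emph{logarithmic} and $\rho$ its \emph{residue}. We fix the orders of all
zeros and poles, prescribe the residues at some logarithmic points, and
take the orbifold Euler characteristic of the resulting moduli space.

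Our theorem, stated in Section \ref{sthm}, says that the generating
function of these Euler characteristics is the logarithm of a Toda
$\tau$-function. There is no restriction on $k$, on the genus, or on the
orders. The residues need not be generic: they may coincide or satisfy
any other relations.

\subsection{}

For $k=0$ the residue is the value of the function. In this case the
theorem amounts to the Toda equations for hypergeometric $\tau$-functions
\cite{OS}, that is, for weighted Hurwitz numbers \cite{GH}. This is the
known general form of the result of \cite{O}, and it is our starting
point. Allowing a third point of arbitrary ramification is known to
destroy the equations \cite{AMMN}. For $k\ne0$ the theorem appears to be
new. Another extension of Hurwitz theory to $\omega^k$ is given by the
leaky Hurwitz numbers \cite{CMR,AKL,HK}. They are defined through virtual
cycles, tropical covers, or Fock space operators, and differ from the
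numbers studied here.

The closest earlier work is that of Costantini, Giacchetto, M\"oller,
Sauvaget, and Schmitt \cite{CGMSS}, who found a closed formula for the
Euler characteristics of strata of $k$-differentials without residue
conditions. One residue only fixes the scale of a differential, so their
formula gives the part of our generating function in which a single
residue is prescribed. With several prescribed residues, the formulas
known to us concern spaces of dimension $0$ or $1$ in genus $0$, see
\cite{GT,CP,CGPT1,CGPT2}. The KP hierarchy has also been related to
residueless differentials \cite{BRZ}, where the geometry supplies the
coefficients of the equations.

\subsection{}

The reduction to $k=0$ by Serre duality, which exchanges $k$ and $1-k$, is
the idea of \cite{CGMSS}. We add two things to it. First, duality acts on
residue conditions by the Fourier transform. We therefore work with a
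larger class of conditions, which is stable under this transform, using an
elementary Euler characteristic version of motivic Poisson summation
\cite{HrK}. Second, duality acts on the variables that record the zeros
and poles by a reflection and a translation. Both are symmetries of the
Toda hierarchy, so the equations pass from $k=0$ to all $k$.

\subsection{}

The proof also computes the Euler characteristics. In Section \ref{sexp}
we obtain them from an explicit sum over partitions by successive changes
of variables, and describe their dependence on the residues. In Section
\ref{slow} we write out the simplest equations of the hierarchy. For
abelian differentials they give a recursion which removes all poles of
order greater than one.

We prescribe residues only at logarithmic points. This restriction cannot
be dropped: in Section \ref{ssharp} we show that for $k=1$ the equations
fail if a nonzero residue is prescribed at a pole of any higher order.

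\section{Differentials and Toda equations}

\subsection{}\label{sdef}

All spaces below are Deligne--Mumford stacks of finite type over $\C$, and
$\chi$ is the orbifold Euler characteristic. It is additive over
stratifications and multiplicative on products, and the Euler
characteristic of a family is the integral, with respect to $\chi$, of the
Euler characteristics of its fibers.

Fix $k\in\Z$. Let $\phi$ be a nonzero meromorphic section of $\omega^k$ on
a smooth compact connected curve $C$. In a coordinate $z$ centered at a
point of $C$,
$$
\phi=\left(\rho\, z^x+O(z^{x+1})\right)\left(\frac{dz}{z}\right)^k\,,
\qquad \rho\ne0\,.
$$
We call $x$ the \emph{index} of $\phi$ at this point. Zeros have index
$>k$, poles have index $<k$, and logarithmic points have index $0$.

Let $x\in\Z^n$ and $r\in(\C^*)^b$, where $b\ge1$ and $2g-2+n+b>0$. Denote
by $\M_g(x;r)$ the moduli space of genus $g$ curves with distinct marked
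points $p_1,\dots,p_n,q_1,\dots,q_b$ and a $k$-differential $\phi$ which
has index $x_i$ at $p_i$, index $0$ and residue $r_j$ at $q_j$, and no
zeros or poles elsewhere. This space is empty unless
\begin{equation}\label{deg}
\sum_i (x_i-k)=k\,(2g-2+b)\,.
\end{equation}
Forgetting a marked point of index $k$ gives
\begin{equation}\label{forget}
\chi\big(\M_g(x,k;r)\big)=(2-2g-n-b)\,\chi\big(\M_g(x;r)\big)\,.
\end{equation}

Choose any finite set $R\subset\C^*$. Take variables $u=(u_x)_{x\in\Z}$,
$\be=(\be_r)_{r\in R}$, and $\hbar$, and set
\begin{align}
F&=\sum_{g,n,b}\frac{\hbar^{2g-2}}{n!\,b!}
\sum_{x\in\Z^n}\ \sum_{r\in R^b}\chi\big(\M_g(x;r)\big)\,
\prod_i u_{x_i}\prod_j\be_{r_j}\,,\label{F}\\
\tau&=\exp\Big(\hbar^{-2}\sum_{a\ge1}\frac{u_a u_{-a}}{a}+F\Big)\,.
\label{tau}
\end{align}
The sum in \eqref{F} is over $b\ge1$ and $2g-2+n+b>0$. The quadratic term
in \eqref{tau} stands for $b=0$. It counts the differentials
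$z^a(dz/z)^k$ on $\PP^1$, which have $a$ automorphisms. Stable curves with
$b=0$ would contribute nothing, because $\phi$ can be rescaled.

By \eqref{deg}, the series $\hbar^2F$ lies in the ring
$$
\R_k=\Q[u_x: x>k]\,[[\hbar,\ \be,\ u_x: x\le k]]\,.
$$

\subsection{}\label{ssym}

Write $\partial_x=\partial/\partial u_x$. Given a sequence
$v=(v_x)_{x\in\Z}$, put $v_\pm=(v_{\pm1},v_{\pm2},\dots)$ and
\begin{multline}\label{T}
T(v_0,v_+,v_-)=\frac{\tau(u+\hbar v)\,\tau(u-\hbar v)}{\tau(u)^2}\\
=\exp\bigg(2\sum_{a\ge1}\frac{v_av_{-a}}{a}
+2\sum_{j\ge1}\frac{\hbar^{2j}}{(2j)!}
\Big(\sum_x v_x\partial_x\Big)^{2j}F\bigg)\,.
\end{multline}
The Toda hierarchy with times $u_{\pm a}/(a\hbar)$ and lattice variable
$u_0/\hbar$ is the system of Hirota equations
\begin{multline}\label{Hirota}
[z^{m}]\ e^{2\sum_{a\ge1} v_a z^{-a}/a}\
T\big(\tfrac{m-1}2,\,v_+-\vec z,\,v_-\big)\\
=[z^{-m}]\ e^{-2\sum_{a\ge1} v_{-a} z^{-a}/a}\
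T\big(\tfrac{m+1}2,\,v_+,\,v_-+\vec z\big)\,.
\end{multline}
Here $m\in\Z$, the $v_\pm$ are formal variables,
$\vec z=(z,z^2,z^3,\dots)$, and $[z^m]$ extracts the coefficient of $z^m$.

Let $F$ be any series such that $\hbar^2F$ is a power series in
$\hbar,u,\be$ vanishing at $\be=0$. We call $F$ a \emph{solution} if
\eqref{Hirota} holds. Modulo any fixed powers of $\hbar$ and $\be$, the
coefficient of a monomial in $v_\pm$ in \eqref{Hirota} is a polynomial
relation between finitely many derivatives of $\hbar^2F$, and its
coefficients do not depend on $u$. We will use three symmetries.

\begin{enumerate}
\item[(S1)] Write $F\equiv F'$ if $F-F'$ has degree at most $1$ in $u$.
Then $F$ and $F'$ have the same $T$, so one is a solution if the other is.

\item[(S2)] Put $\bar u_x=u_{-x}$. If $F(u)$ is a solution, so are $F(-u)$
and $F(\bar u)$. The first claim holds because $T$ is even in $v$. For the
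second, exchange the last two arguments of $T$ in \eqref{Hirota} and use
evenness again. The result is \eqref{Hirota} with $(m,v_+,v_-)$ replaced
by $(-m,-v_-,-v_+)$ and its two sides interchanged.

\item[(S3)] Suppose $\hbar^2F\in\R_k$, and let $c=(c_x)$ be a sequence of
polynomials in $\be$ with $c_x=0$ for $x\le k$. Then $F(u+c)$ is a solution
if and only if $F(u)$ is. Indeed, $u\mapsto u+c$ is a continuous
automorphism of $\R_k$ which fixes $\hbar$ and $\be$ and commutes with
every $\partial_x$.
\end{enumerate}

We denote by $\one_{>k}$ the sequence whose entries are $1$ for $x>k$ and
$0$ otherwise, and define $\one_{<k}$ in the same way.

\subsection{}\label{szero}

Let $s_\la$ be the Schur functions, written in terms of power sums, and let
$c(\square)$ be the content of a square of $\la$. We will use the following
known fact \cite{O,OS}. If $A(t)$ is an invertible series and
$$
G(t)=\frac{A(t+\hbar)\,A(t-\hbar)}{A(t)^2}\,,
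$$
then the equations \eqref{Hirota} are satisfied by
\begin{equation}\label{hyp}
\tau=A(u_0)\sum_\la s_\la(u_+/\hbar)\,s_\la(u_-/\hbar)
\prod_{\square\in\la}G\big(u_0+\hbar\,c(\square)\big)\,.
\end{equation}
Its proof is that of \cite{O}, with $q^He^{\be F_2}$ replaced by the
diagonal operator which multiplies the basis vector $\underline{j+\frac12}$
by $A(u_0+j\hbar+\hbar)/A(u_0+j\hbar)$.

Let us check that for $k=0$ the function \eqref{tau} has this form. We
begin with nonconstant functions. By the exponential formula, we have to
integrate over all, possibly disconnected, coverings $\phi:C\to\PP^1$ with
marked points. Let $d$ be the degree of $\phi$, and put
$$
n_w=|\phi^{-1}(w)|\,,\qquad U=\C^*\setminus R\,,\qquad N=1+u_0\,.
$$
First fix $\phi$ and integrate over the marked points of index $0$. A point
over $r\in R$ is unmarked, or is one of the $p_i$, or is one of the $q_j$.
It therefore contributes $N+\be_r$. The points over $U$ contribute
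$N^{\chi(\phi^{-1}(U))}$. By the Riemann--Hurwitz formula, the product of
these factors with $\hbar^{-\chi(C)}$ is
$$
\hbar^{-n_0-n_\infty}\,N^{-d|R|}\,
\prod_{r\in R}(N+\be_r)^{n_r}\hbar^{d-n_r}
\prod_{w\in U}(\hbar/N)^{d-n_w}\,.
$$

Next we sum over the monodromies. The central element
$$
\Omega(t)=\sum_{\sigma\in S(d)}
t^{\operatorname{cyc}(\sigma)}\,\hbar^{d-\operatorname{cyc}(\sigma)}\,\sigma\,,
$$
where $\operatorname{cyc}$ is the number of cycles, acts in the
representation $\la$ by $\prod_{\square\in\la}(t+\hbar\,c(\square))$. The
space of $j$-element subsets of $U$ has Euler characteristic
$\binom{-|R|}{j}$. Hence all the fibers over $\C^*$ together contribute
$$
N^{-d|R|}\prod_{r\in R}\Omega(N+\be_r)\,
\sum_{j\ge0}\binom{-|R|}{j}\big(N^{-d}\Omega(N)-1\big)^j
=\prod_{r\in R}\frac{\Omega(N+\be_r)}{\Omega(N)}\,.
$$
The character formula for coverings, see Sections 2.1 and 2.2 of \cite{O},
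now gives the sum over $\la$ in \eqref{hyp} with
$$
G(t)=\prod_{r\in R}\frac{1+t+\be_r}{1+t}\,.
$$
At $\be=0$ this sum is the exponential of the quadratic term in
\eqref{tau}, by the Cauchy identity.

A constant function occurs when all $x_i$ vanish and all $r_j$ are equal,
and then $\M_g(x;r)=\M_{g,n+b}$. So the constant functions multiply $\tau$
by $A(u_0)$, where
$$
\log A(t)=\sum_{r\in R}\big(K(t+\be_r)-K(t)\big)\,,\qquad
K(t)=\sum_{2g-2+n>0}\hbar^{2g-2}\,\chi(\M_{g,n})\,\frac{t^n}{n!}\,.
$$
The Harer--Zagier formula \cite{HZ} reads
$$
\chi(\M_{g,n})=(-1)^{n-1}(2g-3+n)!\ [z^{2g}]
\left(\frac{z/2}{\sinh(z/2)}\right)^2\,.
$$
It gives
$\hbar^2K''=\big(\frac{\hbar\partial_t/2}{\sinh(\hbar\partial_t/2)}\big)^2
\log(1+t)$, that is,
$$
K(t+\hbar)-2K(t)+K(t-\hbar)=\log(1+t)\,.
$$
This is the required relation between $A$ and $G$, and so $F$ is a solution
for $k=0$.

In terms of the power sums $P_\ell=\sum_r\be_r^\ell$ we have
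\begin{equation}\label{AG}
\log A=\sum_{\ell\ge1}\frac{P_\ell}{\ell!}\,K^{(\ell)}(t)\,,\qquad
\log G=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}P_\ell}{\ell\,(1+t)^\ell}\,.
\end{equation}
Let $\bF(u;P)$ be the series defined by \eqref{tau}, \eqref{hyp}, and
\eqref{AG}, with the $P_\ell$ regarded as independent variables. It does
not depend on $R$, and it satisfies \eqref{Hirota} identically in $P$.

Any number of power sums are algebraically independent once $R$ is large
enough, and any power series in $t$ agrees to any given order with a linear
combination of the $(1+t)^{-\ell}$. Thus the case $k=0$ contains the Toda
equations for an arbitrary $G$. The double Hurwitz numbers of \cite{O}
correspond to a linear function $\log G$.

\subsection{}

To pass to other values of $k$, we need the Euler characteristic analog of
an exponential sum. Let $h$ be a regular function on a space $X$. Then
$\chi(h^{-1}(t))$ takes the same value $\chi_{\mathrm{gen}}$ for all but
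finitely many $t\in\C$. Define an element of the group ring of $(\C,+)$ by
$$
E(X,h)=\sum_{t\in\C}\big(\chi(h^{-1}(t))-\chi_{\mathrm{gen}}\big)\,[t]\,,
$$
and let $e(X,h)\in\Q$ be the sum of its coefficients. Both are additive in
$X$, and they have the following properties.

\begin{enumerate}
\item[(E1)] $E(X\times X',h+h')=E(X,h)\,E(X',h')$. Indeed, the function
$\chi((h+h')^{-1}(t))$ is the convolution of the corresponding functions
for $h$ and $h'$, and the convolution of any function with a constant is
constant.

\item[(E2)] Suppose that finitely many spaces $X_i$ map to a space $S$, and
that for some $c_i\in\Q$ the fibers satisfy $\sum c_i\,E(X_{i,s},h_i)=0$
for every point $s$ of $S$. Then $\sum c_i\,E(X_i,h_i)=0$. Indeed, the
hypothesis says that $\sum c_i\,\chi(X_{i,s}\cap h_i^{-1}(t))$ does not
depend on $t$, and this remains true after integration over $s$.

\item[(E3)] For a constant $c$ we have $E(X,c)=\chi(X)\,[c]$. For a
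nonconstant affine function $h$ on a vector space $V$ we have $E(V,h)=0$.
\end{enumerate}

\subsection{}\label{scond}

By a \emph{condition} we mean a triple $\ga=(Y,\pi,h)$, where $Y$ is a
variety, $\pi:Y\to\C^*$ is a morphism, and $h$ is a regular function on
$Y$. Given conditions $\ga_j=(Y_j,\pi_j,h_j)$, let $X$ be the family over
$Y_1\times\dots\times Y_b$ whose fiber over $y$ is
$\M_g(x;\pi_1(y_1),\dots,\pi_b(y_b))$, and set
$$
\langle x;\ga_1,\dots,\ga_b\rangle^k_g=e\Big(X,\ \sum_j h_j(y_j)\Big)\,.
$$
For the conditions $\ga_j=(\mathrm{point},r_j,0)$ this is
$\chi(\M_g(x;r))$.

Let $\Gamma$ be a finite family of conditions, with one variable $\be_\ga$
for each member. Define $F^k_\Gamma$ as in \eqref{F}, with $\Gamma$ in place
of $R$ and these brackets in place of the Euler characteristics. Again
$\hbar^2F^k_\Gamma\in\R_k$. We will prove, for every $k\in\Z$, the
statement
$$
(*_k)\qquad \text{$F^k_\Gamma$ is a solution for every $\Gamma$.}
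$$

Consider first $k=0$. Let $e(\ga_1\cdots\ga_\ell)$ denote the number $e$ for
the fiber product of $Y_1,\dots,Y_\ell$ over $\C^*$ with the function
$h_1+\dots+h_\ell$. Differentiating the identity $F=\bF(u;P)$, where
$P_\ell=\sum\be_r^\ell$, by the chain rule, we find
$$
\chi\big(\M_g(x;r)\big)=\sum_{\Pi}c_\Pi\prod_{I\in\Pi}\delta_I(r)\,.
$$
Here $\Pi$ runs over the set partitions of $\{1,\dots,b\}$, the factor
$\delta_I(r)$ is $1$ if the $r_j$ with $j\in I$ are all equal and $0$
otherwise, and
$$
c_\Pi=[\hbar^{2g-2}]\ \prod_i\partial_{x_i}\prod_{I\in\Pi}
\Big(|I|!\,\frac{\partial}{\partial P_{|I|}}\Big)\,\bF\,\Big|_{u=P=0}\,.
$$
Since $R$ is arbitrary, this holds for all $r\in(\C^*)^b$. Applying (E2)
over $\prod Y_j$ and then (E1), we get
$$
\langle x;\ga_1,\dots,\ga_b\rangle^0_g
=\sum_\Pi c_\Pi\prod_{I\in\Pi}e\Big(\prod_{j\in I}\ga_j\Big)\,.
$$
By the chain rule again, this means that
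\begin{equation}\label{F0}
F^0_\Gamma=\bF(u;P)\,,\qquad
P_\ell=\sum_{\ga_1,\dots,\ga_\ell\in\Gamma}
e(\ga_1\cdots\ga_\ell)\,\be_{\ga_1}\cdots\be_{\ga_\ell}\,,
\end{equation}
which proves $(*_0)$.

The map $\phi\mapsto1/\phi$ changes the signs of $k$ and of all indices and
inverts all residues. If $\Gamma'$ is obtained from $\Gamma$ by replacing
each $\pi$ with $1/\pi$, then
\begin{equation}\label{inv}
F^{-k}_{\Gamma}(u)=F^{k}_{\Gamma'}(\bar u)\,.
\end{equation}
By (S2), the statement $(*_k)$ implies $(*_{-k})$.

\subsection{}\label{sdual}

Now let $k\ge1$. The \emph{Fourier transform} of $\ga=(Y,\pi,h)$ is the
condition
$$
\hat\ga=\big(Y\times\C^*,\ w,\ h+\pi w\big)\,,
$$
where $w$ is the coordinate on $\C^*$. We give it the same variable
$\be_\ga$, and claim that
\begin{equation}\label{dual}
F^k_\Gamma\big(u+\one_{>k}\big)\equiv
F^{1-k}_{\hat\Gamma}\big(-\bar u+\one_{>1-k}+c\,\one_{>0}\big)\,,\qquad
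c=\sum_{\ga\in\Gamma}e(\ga)\,\be_\ga\,.
\end{equation}

To prove this, fix $g$, a vector $x\in\Z^n$ with $n\ge2$, and conditions
$\ga_1,\dots,\ga_b$ with $b\ge1$. There are at least three marked points,
so all curves below are stable. Consider a point of
$$
S=\M_{g,n+b}\times Y_1\times\dots\times Y_b\,,
$$
and put $r_j=\pi_j(y_j)$ and $h=\sum h_j(y_j)$. For $a\in\Z^n$ define the
line bundles
\begin{align*}
L_a&=\omega^{k}\Big(\sum(k-a_i)\,p_i+k\sum q_j\Big)\,,\\
L'_a&=\omega^{1-k}\Big(\sum(a_i-k)\,p_i+(1-k)\sum q_j\Big)\,.
\end{align*}
At $p_i$, sections of $L_a$ have index $\ge a_i$ and sections of $L'_a$
have index $\ge1-a_i$. At $q_j$, sections of both have index $\ge0$. Let
$\rho_j$ be the residue at $q_j$, with $\rho_j=0$ if the index is positive.

Since $L_a\otimes L'_a=\omega(\sum q_j)$, Serre duality gives an exact
sequence
$$
H^0(L_a)\xrightarrow{\ \rho\ }\C^b\longrightarrow
H^1\Big(L_a\big(-\textstyle\sum q_j\big)\Big)=H^0(L'_a)^*\,,
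$$
in which the second map sends $r$ to the linear form $\sum r_j\rho_j$.
Therefore
\begin{equation}\label{poisson}
E\Big(\{\phi\in H^0(L_a):\rho(\phi)=r\},\ h\Big)
=E\Big(H^0(L'_a),\ h+\sum_j r_j\,\rho_j\Big)\,.
\end{equation}
Indeed, by (E3), both sides are $[h]$ if $r$ lies in the image of $\rho$,
and both are $0$ otherwise.

Sum \eqref{poisson} over $a\in x+\{0,1\}^n$ with the signs
$(-1)^{\sum(a_i-x_i)}$. On the left this leaves the sections $\phi$ whose
index at each $p_i$ is exactly $x_i$. On the right, the indicator function
of ``index $\ge1-x_i$'' minus that of ``index $\ge-x_i$'' is minus the
indicator function of ``index $=-x_i$''. So we are left with the sign
$(-1)^n$ and the sections $\phi'$ whose index at each $p_i$ is exactly
$-x_i$. In particular, $\phi'\ne0$. By (E2), the resulting identity holds
for the total spaces over $S$.

It remains to stratify these spaces. The section $\phi$ may have $s\ge0$
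unmarked zeros, of indices $x'_1,\dots,x'_s>k$, and numbering them gives a
covering of degree $s!$. The same applies to $\phi'$, whose zeros have
indices $>1-k$.

On the right we also record the set $J=\{j:\rho_j(\phi')\ne0\}$. For
$j\in J$, the point $q_j$ carries exactly the condition $\hat\ga_j$. For
$j\notin J$, it has some index $x''_j>0$, and $(Y_j,h_j)$ splits off as a
factor, which contributes $e(\ga_j)$ by (E1). The stratum $J=\emptyset$
contributes $0$, because on each of its fibers over $S$ the function is
constant and $\C^*$ acts freely by rescaling $\phi'$. Altogether,
\begin{multline*}
\sum_{s\ge0}\frac1{s!}\sum_{x'\in\Z^s_{>k}}
\langle x,x';\ga_1,\dots,\ga_b\rangle^k_g
=(-1)^n\sum_{J\ne\emptyset}\ \prod_{j\notin J}e(\ga_j)\\
\times\sum_{x''\in\Z_{>0}^{b-|J|}}\ \sum_{s\ge0}\frac1{s!}
\sum_{x'\in\Z^s_{>1-k}}
\big\langle -x,x',x'';(\hat\ga_j)_{j\in J}\big\rangle^{1-k}_g\,.
\end{multline*}
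All sums here are finite by \eqref{deg}. This is the equality of the
coefficients of $\hbar^{2g-2}$ in the derivatives
$\prod\partial_{x_i}\prod\partial/\partial\be_{\ga_j}$ of the two sides of
\eqref{dual} at $u=\be=0$. Both sides vanish at $\be=0$, so \eqref{dual} is
proved.

\subsection{}\label{sthm}

Let $k\ge1$ and assume $(*_{1-k})$. The translation on the right of
\eqref{dual} involves only the variables $u_x$ with $x>1-k$, so the
right-hand side is a solution by (S3) and (S2). The left-hand side is then
a solution by (S1), and $F^k_\Gamma$ is a solution by (S3). Thus
$(*_{1-k})$ implies $(*_k)$. Together with Section \ref{scond}, this gives
$$
(*_0)\Rightarrow(*_1)\Rightarrow(*_{-1})\Rightarrow(*_2)
\Rightarrow(*_{-2})\Rightarrow\cdots\,.
$$
Taking the conditions $(\mathrm{point},r,0)$, we arrive at our main result.

\begin{Theorem}
For every $k\in\Z$ and every finite set $R\subset\C^*$, the generating
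function \eqref{tau} of the orbifold Euler characteristics of the spaces
$\M_g(x;r)$ of $k$-differentials is a $\tau$-function of the Toda lattice
hierarchy. That is, it satisfies the Hirota equations \eqref{Hirota} for
all $m\in\Z$.
\end{Theorem}

\subsection{}\label{sexp}

Let $k\ge1$. We now make the above reduction explicit. The Fourier
transform followed by inversion takes $(Y,\pi,h)$ to
$(Y\times\C^*,\,\pi/t,\,h+t)$, where $t=\pi w$. After $i$ such steps, the
condition $(\mathrm{point},r,0)$ becomes
$$
\ga^{(i)}_r=\Big((\C^*)^i,\ \frac{r}{t_1\cdots t_i},\ t_1+\dots+t_i\Big)\,,
\qquad e\big(\ga_r^{(i)}\big)=(-1)^i\,.
$$
Let $F_j$ be the generating function of $j$-differentials with the
conditions $\ga_r^{(k-j)}$, so that $F_k=F$. By \eqref{dual} and
\eqref{inv}, for $j=1,\dots,k$,
\begin{equation}\label{steps}
F_j\big(u+\one_{>j}\big)\equiv
F_{j-1}\Big(-u+\one_{<j-1}+(-1)^{k-j}\sum_r\be_r\,\one_{<0}\Big)\,.
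\end{equation}

To find $F_0$, consider the function $t_1+\dots+t_k$ on the torus
$t_1\cdots t_k=s$. It is a convenient nondegenerate Laurent polynomial, so
the Euler characteristic of its fibers jumps only because of critical
points. These are the nondegenerate points $t_1=\dots=t_k=\rho$ with
$\rho^k=s$. Hence its invariant $E$ equals
$$
(-1)^{k-1}\sum_{\rho^k=s}[k\rho]\,.
$$
Pull back the fiber product of
$\ga^{(k)}_{r_1},\dots,\ga^{(k)}_{r_\ell}$ along the covering
$\sigma\mapsto\sigma^{-k}$ of $\C^*$. This multiplies $e$ by $k$. By (E1),
the fiber over $\sigma$ has
$$
E=(-1)^{(k-1)\ell}\sum_{\rho_i^k=r_i}\big[k\sigma(\rho_1+\dots+\rho_\ell)\big]\,.
$$
Since $e(\C^*,c\sigma)$ is $-1$ for $c\ne0$ and $0$ for $c=0$, it follows
from (E2) and \eqref{F0} that
\begin{equation}\label{moments}
F_0=\bF(u;P)\,,\qquad
P_\ell=\frac{(-1)^{(k-1)\ell+1}}{k}
\sum_{\substack{\rho_1^k,\dots,\rho_\ell^k\in R\\ \rho_1+\dots+\rho_\ell\ne0}}
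\be_{\rho_1^k}\cdots\be_{\rho_\ell^k}\,.
\end{equation}

Formulas \eqref{moments} and \eqref{steps} compute every
$\chi(\M_g(x;r))$ with $n\ge2$ from the sum over partitions \eqref{hyp}.
The cases $n\le1$ follow from \eqref{forget}.

For $I\subset\{1,\dots,b\}$, let $\nu_I(r)$ be the number of ways to choose
$k$-th roots of the $r_j$, $j\in I$, with sum zero. Give each $r_j$ its own
variable $\be_j$ and work modulo all $\be_j^2$. Then \eqref{moments}
involves only these numbers. We conclude that, in every genus,
\emph{$\chi(\M_g(x;r))$ depends on $r$ only through the numbers
$\nu_I(r)$}. In particular, it is constant where all of them vanish. For
$k=1$, compare the fibration theorem of \cite{CMST}.

\subsection{}\label{slow}

Put $m=1$ and $v_+=0$ in \eqref{Hirota}. The terms linear in $v_{-a}$ give
\begin{equation}\label{rec}
a\,\hbar^2\,\partial_1\partial_{-a}\log\tau=[z^{a-1}]\ T(1,0,\vec z)\,,
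\qquad a\ge1\,.
\end{equation}
For $a=1$ this is the Toda equation
\begin{equation}\label{toda}
1+\hbar^2\,\partial_1\partial_{-1}F
=\exp\big(F(u_0+\hbar)-2F(u_0)+F(u_0-\hbar)\big)\,.
\end{equation}

For $k=1$, a point of index $1$ is an ordinary point, and \eqref{forget}
removes it at the cost of a nonzero factor. So the left-hand side of
\eqref{rec} records differentials with a pole of order $a+1$. In each term
on the right, the negative indices of the new marked points add up to at
least $1-a$. By induction on $\sum_i\max(-x_i,0)$, the equations
\eqref{rec} express all the numbers $\chi(\M_g(x;r))$ through those in
which every pole is simple.

As a direct check, let $k\ge1$. In genus $0$, equation \eqref{toda}
contains the relation
$$
\chi\big(\M_0(1,-1,3k;r_1,r_2)\big)=\chi\big(\M_0(0,0,3k;r_1,r_2)\big)\,.
$$
Place $p_1,p_2,p_3,q_1,q_2$ at $s,t,1,0,\infty$, and put
$c=(-1)^kr_2/r_1$. The two spaces are the curves $s^{k-1}t^{k+1}=c$ and
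$s^kt^k=c$ in $(\C^*)^2$, with the loci $s=1$, $t=1$, and $s=t$ removed.
Both have Euler characteristic $-4k$ if $c\ne1$, and $2-4k$ if $c=1$.

\subsection{}\label{ssharp}

Finally, let $k=1$, and suppose that in the definition of $F$ the points
$q_j$ are poles of order $a+1$ with prescribed nonzero residues. The
coefficient of $\be_r\,u_{a+2}$ in the genus $0$ part of \eqref{toda} would
equate the Euler characteristics of the spaces with $x=(1,-1,a+2)$ and
$x=(0,0,a+2)$. With $q_1$ at $\infty$, the corresponding differentials are
$$
c\,\frac{z^{a+1}\,dz}{(z-1)^2}\qquad\text{and}\qquad
c\,\frac{z^{a+1}\,dz}{(z-1)(z-t)}\,,
$$
where in both cases $t\in\C\setminus\{0,1\}$ is the position of $p_1$.
Their residues at $\infty$ are $-c\,(a+1)$ and $-c\,(1+t+\dots+t^a)$. The
first can be made equal to $r$ for every $t$, and the second exactly when
$t^{a+1}\ne1$. The two Euler characteristics are therefore $-1$ and
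$-1-a$, and \eqref{toda} fails for every $a\ge1$.

\end{document}
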